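\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}

\title{Generic Capacity of Symmetric Distributed\\Linear Computation: A Short Proof}
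\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A server wants a linear function of finite-field data. Each of $K$ users sees another linear function of the data and sends the server one message. Sun recently found the least total communication when all these functions are generic and have the same dimension. We give a short, self-contained proof of that theorem, for all parameters and along every sequence of prime powers. The capacity is read from one concave polygon attached to the users' subspaces in the space of linear relations. Achievability uses one binning rule, valid over every large field and for all user coefficients. The converse rests on submodularity of entropy. The generic polygon is determined by two dimension counts that bound the same quantity from opposite sides, so no configuration has to be transformed or written as a direct sum.
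\end{abstract}
\allowdisplaybreaks
\emergencystretch=3em

\section{Introduction}\label{sec:intro}
How many symbols must $K$ users send so that a server can evaluate a linear function of their overlapping observations? For a fixed instance, the answer can depend on the arithmetic of the coefficients~\cite{FourLine}. For random coefficients from a large field, with data of dimension $\mu$ and with observations and demand of dimension $\nu$, Sun~\cite{Sun} found it in closed form (Theorem~\ref{thm:main} below). To our knowledge, the proof in~\cite{Sun} is the only earlier one. Here we give a simpler proof of the whole theorem. It assumes only linear algebra, the basic properties of entropy, and Fano's inequality.

We keep Sun's starting point. The observations and the demand satisfy $\kappa=(K+1)\nu-\mu$ linear relations, and user $k$ enters these relations through a $\nu$-dimensional subspace $\cA_k$ of $\Fq^\kappa$. Let $P$ be the least concave function on $[0,\kappa]$ such that
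\[
\sum_k\dim(\cW\cap\cA_k)\le P(\dim\cW)
\qquad\text{for every subspace }\cW\text{ of }\Fq^\kappa.
\]
The proof has two independent parts. One shows, without knowing the shape of the polygon $P$, that the capacity is
\begin{equation}\label{eq:polygon-capacity}
C=K\nu-P(\kappa-\nu).
\end{equation}
The other computes $P$ for generic subspaces.

\emph{Warm-up: two users.} Generic $\cA_1$ and $\cA_2$ span $\Fq^\kappa$ and meet in $2\nu-\kappa=\mu-\nu$ dimensions. These dimensions count twice and the others count once, so $P(t)=\min\{2t,\,t+\mu-\nu\}$. At $t=\kappa-\nu=2\nu-\mu$, formula~\eqref{eq:polygon-capacity} gives the known value $C=\max\{2(\mu-\nu),\nu\}$~\cite{FourLine,Sun}.

\subsection{Achievability: one rule for all fields and channels}
The scheme of~\cite{Sun} uses monomial precoders and needs different coefficient arrays to give different values. This is proved from the randomness of the channels. One must therefore track the channel entries as rational functions through each change of basis. Small and large extension degrees also receive separate constructions. We instead choose a digit set of bounded size by the pigeonhole principle and add dilated copies of it greedily (Lemma~\ref{lem:bins}). This works for every matrix over every large field.

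\subsection{Geometry: two opposite counts}
Outside a central range of parameters, \cite{Sun} reduces a generic configuration to base cases by reflection functors and orthogonal complements, and then lifts a direct-sum decomposition back. We need none of these steps. Suppose that the first two slopes of $P$ are $Ky$ and $Kx$. Counting subspaces gives $Ky(1-x)\le1$, and counting linear maps gives $Ky(1-x)\ge1$. The resulting equation is the recursion in Theorem~\ref{thm:main}. The same two counts exclude a third slope and identify $x$ and $y$ (Section~\ref{sec:geometry}).

\subsection{Converse and connections}
\emph{Converse.} The polygon comes from a greedy chain of subspaces (Lemma~\ref{lem:chain}). Applied to entropy, the same lemma replaces the server's uncertainty by a random subspace (Lemma~\ref{lem:entropy}). One calculation then gives the lower bound in~\eqref{eq:polygon-capacity} for all regimes and block lengths. It replaces the doubling argument, the extension to blocks, and the separate sparse and dense bounds of~\cite{Sun}.

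\emph{Connections.} Besides the relation space, we take from~\cite{Sun} the notion of balance, the decoding test of set alignment, the subspace count, and the elementary estimates~\eqref{eq:messages} and~\eqref{eq:kernel}. All are proved again here. The greedy chain is the classical Harder--Narasimhan filtration~\cite{HN}; see~\cite[Sec.~1.3]{BdS} for its form on subspaces. Remarks~\ref{rem:alignment}--\ref{rem:entropy} give the origins of the other ideas.

\section{Problem Statement}\label{sec:model}
\subsection{Codes and capacity}
Let $1\le\nu\le\mu\le K\nu$. For data $\bw\in\Fq^\mu$, user $k\in[K]=\{1,\ldots,K\}$ holds $\bz_k=\mathbf H_k\bw$, and the demand is $\by=\mathbf D\bw$. The matrices $\mathbf H_k,\mathbf D\in\Fq^{\nu\times\mu}$ are public and have rank $\nu$, and the $\mathbf H_k$ together have rank $\mu$. A superscript $L$ denotes a block of $L$ independent instances with uniform data. Matrices act on a block instance by instance, and entropies have base $q$.

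A code consists of arbitrary maps $X_k=\phi_k(\bz_k^L)\in\mathcal X_k$ and a decoder that estimates $\by^L$ from $X_{[K]}=(X_1,\ldots,X_K)$. Its sum-rate is $R_\Sigma=\frac1L\sum_k\log_q|\mathcal X_k|$. The capacity $C_q$ is the infimum of $\limsup R_\Sigma$ over sequences of codes with $L\to\infty$ and error probability tending to zero. A zero-error code with $L=1$ can be repeated, so its sum-rate is an upper bound on $C_q$.

\subsection{Generic capacity}
Let the matrices be independent and uniform, conditioned on the ranks above. A number $C$ is the \emph{generic capacity} if $\Pr\{|C_q-C|>\epsilon\}\to0$ for each $\epsilon>0$ as $q\to\infty$ through all prime powers. Constants in $O(\cdot)$ depend only on $K$ and the dimensions.

\section{Main result}\label{sec:main}
\begin{theorem}[Generic capacity, Sun~\cite{Sun}]\label{thm:main}
Let $K\ge3$, $1\le\nu\le\mu\le K\nu$, and $\tau=\mu/\nu$. The generic capacity exists and has the following values.
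\begin{enumerate}
\item If $K=3$, then
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\tau&[1,\frac53]&[\frac53,2]&[2,\frac94]&[\frac94,\frac52]&[\frac52,\frac83]&[\frac83,3]\\ \hline
C/\nu&1&(3\tau-3)/2&3/2&2\tau-3&2&3\tau-6
\end{array}
\]
\item If $K\ge4$, put $\tau_\pm=(K+2\pm\sqrt{K(K-4)})/2$ and
\begin{equation}\label{eq:recursion}
\beta_0=0,\qquad\beta_{j+1}=\frac1{K(1-\beta_j)}.
\end{equation}
Let $(\beta_-,\beta_+)$ be a lower pair $(\beta_j,\beta_{j+1})$ with $j\ge1$, or an upper pair $(1-\beta_{j+1},1-\beta_j)$ with $j\ge0$, and put
\[
\tau_{\mathrm L}=K+1-\frac1{\beta_-},\qquad
\tau_\star=K-\frac{1-\beta_-}{\beta_+},\qquad
\tau_{\mathrm R}=K+1-\frac1{\beta_+}.
\]
The union of the intervals $[\tau_{\mathrm L},\tau_{\mathrm R}]$ is $[1,\tau_-)$ for the lower pairs and $(\tau_+,K]$ for the upper pairs, and
\[
\frac C\nu=\begin{cases}
K/(K+1-\tau),&\tau_-\le\tau\le\tau_+,\\
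K\beta_-,&\tau_{\mathrm L}\le\tau\le\tau_\star,\\
K\beta_+\tau-K(K\beta_+-1),&\tau_\star\le\tau\le\tau_{\mathrm R}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

As in~\cite{Sun}, our codes have zero error and $L=1$.

We first restate the theorem in terms of $\beta=\nu/\kappa=1/(K+1-\tau)$, which increases from $1/K$ to $1$ as $\tau$ runs over $[1,K]$. For $K\ge4$, let $\beta_\infty\le1-\beta_\infty$ be the roots of $Kx(1-x)=1$. Their reciprocals are $(K\pm\sqrt{K(K-4)})/2$, so they correspond to $\tau_-$ and $\tau_+$. The map $x\mapsto1/(K(1-x))$ sends each point of $[0,\beta_\infty)$ to a larger point of that interval. Hence $\beta_j$ increases to the fixed point $\beta_\infty$. Since $\beta_1=1/K$ and $1-\beta_0=1$, this proves the claim about the unions. For $K=3$, the recursion gives $0,1/3,1/2,2/3,1$ and stops, and we use the pairs $(\beta_j,\beta_{j+1})$ with $j=1,2,3$.

It now suffices to prove, for all $K\ge3$, that
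\begin{equation}\label{eq:compact}
\boxed{\frac C\nu=\begin{cases}
K\beta,&K\beta(1-\beta)\ge1,\\
\max\{K\beta_-,\;K-K\beta_+(K-\tau)\},&\beta_-\le\beta\le\beta_+.
\end{cases}}
\end{equation}
Indeed, the second entry of the maximum increases with $\tau$ and equals the first at $\tau_\star$, which lies between $\tau_{\mathrm L}=K-(1-\beta_-)/\beta_-$ and $\tau_{\mathrm R}=K-(1-\beta_+)/\beta_+$. For $K=3$, the three pairs give $\tau_\star=5/3,\,9/4,\,8/3$ and the six entries of the table.

\section{The polygon of the relation space}\label{sec:relations}
\subsection{Relation equations}\label{sec:equations}
Write $\bz=(\bz_1,\ldots,\bz_K)$. The pair $(\bz,\by)$ is uniform on the column space $\cG$ of the $(K+1)\nu\times\mu$ matrix that stacks $\mathbf H_1,\ldots,\mathbf H_K,\mathbf D$, and $C_q$ depends only on $\cG$.

A uniform matrix has full rank with probability $1-O(1/q)$. Given full rank, its column space and its null space are each uniform among the subspaces of their dimension, by invariance under invertible maps. Conditioning on the ranks in Section~\ref{sec:model} changes probabilities by $O(1/q)$. Thus, up to $O(1/q)$ in total variation, $\cG$ is distributed as the solution space of the $\kappa$ equations
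\begin{equation}\label{eq:relations}
\mathbf A\bz=\mathbf B\by,\qquad\mathbf A=[\mathbf A_1\ \cdots\ \mathbf A_K],
\end{equation}
where the \emph{channels} $\mathbf A_k,\mathbf B\in\Fq^{\kappa\times\nu}$ are independent and uniform. We use this model from now on and put $\cA_k=\col(\mathbf A_k)$.

Call $\mathbf A$ \emph{admissible} if it has rank $\kappa$ and each $\mathbf A_k$ has rank $\nu$. Since $\nu\le\kappa\le K\nu$, this has probability $1-O(1/q)$. It implies $\dim\cG=\mu$ for every $\mathbf B$.

\subsection{A greedy chain of subspaces}
We write $\cV\le\cW$ for inclusion of subspaces and $0$ for the zero subspace. A real function $f$ on the subspaces of a space is \emph{supermodular} if
\[
f(\cV)+f(\cW)\le f(\cV\cap\cW)+f(\cV+\cW)\qquad\text{for all }\cV,\cW.
\]

\begin{lemma}[Greedy chain]\label{lem:chain}
Let $f$ be supermodular on a finite-dimensional $\Fq$-space $\cE\ne0$, with $f(0)=0$. There is a chain $0=\cE_0<\cdots<\cE_s=\cE$ whose slopes
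\[
\lambda_i=\frac{f(\cE_i)-f(\cE_{i-1})}{\dim(\cE_i/\cE_{i-1})}
\]
strictly decrease, such that every $\cV\le\cE$ satisfies
\begin{equation}\label{eq:chain}
f(\cV)\le\sum_{i=1}^s\lambda_id_i,\qquad
d_i=\dim(\cV\cap\cE_i)-\dim(\cV\cap\cE_{i-1}).
\end{equation}
\end{lemma}
\begin{proof}
Given $\cE_{i-1}\ne\cE$, choose $\cE_i>\cE_{i-1}$ with the largest slope and, subject to this, the largest dimension. The slope from $\cE_{i-1}$ to $\cE_{i+1}$ is then less than $\lambda_i$. It is a weighted average of $\lambda_i$ and $\lambda_{i+1}$, so $\lambda_{i+1}<\lambda_i$.

The space $(\cV\cap\cE_i)+\cE_{i-1}$ has dimension $\dim\cE_{i-1}+d_i$. By supermodularity and the choice of $\cE_i$,
\[
f(\cV\cap\cE_i)-f(\cV\cap\cE_{i-1})
\le f\bigl((\cV\cap\cE_i)+\cE_{i-1}\bigr)-f(\cE_{i-1})\le\lambda_id_i.
\]
Sum over $i$.
\end{proof}

A \emph{configuration} is a space $\cE\ne0$ with $K$ subspaces $\cA_1,\ldots,\cA_K$, whose dimensions may differ. The \emph{load} of $\cW\le\cE$ is
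\[
\omega(\cW)=\sum_k\dim(\cW\cap\cA_k).
\]
It is supermodular because $(\cV\cap\cA_k)+(\cW\cap\cA_k)\le(\cV+\cW)\cap\cA_k$. Apply Lemma~\ref{lem:chain} to $\omega$. We call the quotients $\cE_i/\cE_{i-1}$ the \emph{layers}. The \emph{polygon} $P$ is the concave function obtained by joining the points $(\dim\cE_i,\omega(\cE_i))$ with segments. In~\eqref{eq:chain}, the $d_i$ sum to $\dim\cV$ and satisfy $0\le d_i\le\dim(\cE_i/\cE_{i-1})$. As the slopes decrease, the sum is largest when the first layers are filled first, so
\begin{equation}\label{eq:below}
\omega(\cV)\le P(\dim\cV)\qquad\text{for every }\cV\le\cE.
\end{equation}
Thus $P$ is the function described in Section~\ref{sec:intro}.

\section{Set alignment for arbitrary channels}\label{sec:alignment}
Set alignment looks for large bins whose differences stay in a small set after multiplication by the channels. The next lemma finds such bins for any matrix.

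\begin{lemma}[Aligned bins]\label{lem:bins}
For $m\ge1$ and $\epsilon>0$, the following holds for all $q\ge q_0(m,\epsilon)$. Let $0\le\alpha<1$, and let $\mathbf M$ be a matrix over $\Fq$ with at most $m$ entries. There are a map $\theta$ on $\Fq$ with at most $q^{1-\alpha+\epsilon}$ values and a set $\cI_0\subseteq\Fq$ with $|\cI_0|\le q^\alpha$ such that
\[
\theta(x_j)=\theta(x_j')\text{ for all }j
\quad\Longrightarrow\quad
\text{every entry of }\mathbf M(\bx-\bx')\text{ lies in }\cI_0.
\]
\end{lemma}
\begin{proof}
List the entries of $\mathbf M$ as $a_1,\ldots,a_m$, keeping repetitions and padding with zeros, and put $a_0=1$. For a set $\cY\subseteq\Fq$ containing $0$, define the sumset
\[
\cY^+=\sum_{i=0}^ma_i(\cY-\cY+\cY-\cY),
\]
in which each occurrence of $\cY$ contributes its own element. Then $\cY\subseteq\cY-\cY\subseteq\cY^+$, and $(\cZ+g\cY)^+=\cZ^++g\cY^+$ for $g\in\Fq$.

\emph{Digits.} Let $\cY_0=\{0,1\}$ and $\cY_{t+1}=\cY_t^+$. By induction, each element of $\cY_t$ is the value at $(a_1,\ldots,a_m)$ of an integer polynomial of degree at most $t$, with coefficients at most $(4m+4)^t$ in absolute value. Hence
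\[
\log_2|\cY_t|\le(t+1)^m\log_2\bigl(2(4m+4)^t+1\bigr).
\]
This bound grows polynomially, so it is less than $(1+\epsilon)^t$ at some $t=t_0(m,\epsilon)$. Since $\log_2|\cY_0|=1$, some $t<t_0$ has $\log_2|\cY_{t+1}|\le(1+\epsilon)\log_2|\cY_t|$. For this $t$, put $\cY=\cY_t$ and $\sigma=|\cY^+|$. Then
\[
\sigma\le|\cY|^{1+\epsilon},\qquad2\le\sigma\le\sigma_0,
\]
where $\sigma_0=2^{(1+\epsilon)^{t_0}}$ depends only on $m$ and $\epsilon$.

\emph{Uncertainty set.} Let $J=\lfloor\alpha\log_\sigma q\rfloor$ and $\cZ_0=\{0\}$. For $j=1,\ldots,J$, put $\cZ_j=\cZ_{j-1}+g_j\cY$, where $g_j\in\Fq$ differs from all quotients
\[
\frac{u-u'}{v-v'},\qquad u,u'\in\cZ_{j-1},\quad v,v'\in\cY,\quad v\ne v'.
\]
The sums $u+g_jv$ are then distinct, so inductively $|\cZ_j|=|\cY|^j$ and $|\cZ_j^+|\le\sigma^j$. The choice of $g_j$ is possible because at most $|\cZ_{j-1}^+|\,|\cY^+|\le\sigma^j\le q^\alpha<q$ values are excluded. Put $\cZ=\cZ_J$ and $\cI_0=\cZ^+$. Then $|\cI_0|\le q^\alpha$, and
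\[
|\cZ|\ge\sigma^{J/(1+\epsilon)}\ge q^{\alpha/(1+\epsilon)}/\sigma_0\ge q^{\alpha-\epsilon}
\]
as soon as $q^{\epsilon^2/(1+\epsilon)}\ge\sigma_0$.

\emph{Bins.} Take a maximal family of pairwise disjoint shifts $c+\cZ$. It has at most $q/|\cZ|\le q^{1-\alpha+\epsilon}$ members. For each $x\in\Fq$, the shift $x+\cZ$ meets one of them. Let $\theta(x)$ be the first such $c$, so that $x-\theta(x)\in\cZ-\cZ$. If $\theta(x_j)=\theta(x_j')$ for all $j$, then each $x_j-x_j'$ lies in $\cZ-\cZ+\cZ-\cZ$. This set contains $0$, so every entry of $\mathbf M(\bx-\bx')$ lies in $\cZ^+$.
\end{proof}

\begin{remark}[Connections with interference alignment]\label{rem:alignment}
Polynomials in the channel entries come from~\cite{CJ,Motahari}. The set $\cZ$ is a finite-field analogue of the self-similar inputs of~\cite{WSV,SB}, which use such polynomials as digits. The choice of $t$ is the standard argument that subexponential growth gives F{\o}lner sets, and the last step is Ruzsa's covering argument~\cite{TaoVu}.
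\end{remark}

\section{Geometry of the relation space}\label{sec:geometry}
For subspaces $\cV<\cW$ of a configuration, the quotient $\cW/\cV$ is a configuration whose subspaces are the images of the $\cW\cap\cA_k$. In it, a subspace $\cU/\cV$ has load $\omega(\cU)-\omega(\cV)$. Define its \emph{fraction} by
\[
\beta(\cW/\cV)=\frac{\omega(\cW)-\omega(\cV)}{K\dim(\cW/\cV)}\in[0,1],
\qquad\beta(\cW)=\beta(\cW/0).
\]
A configuration is \emph{balanced} if no nonzero subspace has a larger fraction than the whole space. By the greedy choice in Lemma~\ref{lem:chain}, layer $i$ of any configuration is balanced, with fraction $\lambda_i/K$.

\subsection{Two counts}
Call a configuration \emph{regular} if
\begin{equation}\label{eq:regular}
K\beta(\cW)\bigl(1-\beta(\cE/\cW)\bigr)\le1\qquad\text{whenever }0<\cW<\cE.
\end{equation}

\begin{lemma}[Counting subspaces]\label{lem:subspaces}
Fix any integers $\kappa\ge1$ and $0\le\nu\le\kappa$. With probability $1-O(1/q)$, independent uniform matrices $\mathbf A_1,\ldots,\mathbf A_K\in\Fq^{\kappa\times\nu}$ have rank $\nu$ and their column spaces form a regular configuration.
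\end{lemma}
\begin{proof}
Fix $0<d<\kappa$ and $r_1,\ldots,r_K\in\{0,\ldots,\nu\}$, with mean $r$. Consider tuples of subspaces $\cW\le\Fq^\kappa$ and $\cU_k\le\Fq^\nu$, of dimensions $d$ and $r_k$, such that $\mathbf A_k\cU_k\le\cW$ for all $k$. By reduced echelon form, there are $O(q^{d(\kappa-d)})$ choices of $\cW$ and $O(q^{r_k(\nu-r_k)})$ choices of $\cU_k$. The $K$ inclusions are independent events of probabilities $q^{-r_k(\kappa-d)}$. The expected number of tuples is therefore $O(q^e)$, where
\begin{align*}
e&=d(\kappa-d)+\sum_kr_k(\nu-r_k)-Kr(\kappa-d)\\
&\le d(\kappa-d)\left[1-K\,\frac rd\left(1-\frac{\nu-r}{\kappa-d}\right)\right],
\end{align*}
since $\sum_kr_k^2\ge Kr^2$. The exponent $e$ is an integer, and there are boundedly many choices of dimensions. So with probability $1-O(1/q)$, every $\mathbf A_k$ has rank $\nu$ and no tuple with $e<0$ exists. On this event, given $\cW$, take $\cU_k$ to be its preimage under $\mathbf A_k$. Then $r/d=\beta(\cW)$ and $(\nu-r)/(\kappa-d)=\beta(\Fq^\kappa/\cW)$, and $e\ge0$ gives~\eqref{eq:regular}.
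\end{proof}

Let $\cF_q$ be the set of fractions of all balanced configurations of $K$ subspaces over $\Fq$. It contains $0$ and $1$: take every $\cA_k=0$ or every $\cA_k=\cE$.

\begin{lemma}[Counting linear maps]\label{lem:maps}
If $x,y\in\cF_q$ and $x<y$, then $Ky(1-x)\ge1$.
\end{lemma}
\begin{proof}
Let $(\cE;\cA_k)$ and $(\cE';\cA_k')$ be balanced, with fractions $y$ and $x$, dimensions $d$ and $d'$, and loads $\omega$ and $\omega'$. For a shift $i$ modulo $K$, consider the linear maps $T:\cE\to\cE'$ with $T\cA_k\le\cA'_{k+i}$ for all $k$. They are the solutions of
\[
\sum_k\dim(\cA_k)\bigl(d'-\dim\cA'_{k+i}\bigr)
\]
homogeneous linear equations in $dd'$ unknowns. The average of this number over $i$ is $Ky(1-x)dd'$. If $Ky(1-x)<1$, some shift therefore has a solution $T\ne0$. Balance at $\ker T$ and at $T\cE$ gives
\[
Ky\rank T\le\omega(\cE)-\omega(\ker T)=\sum_k\dim(T\cA_k)\le\omega'(T\cE)\le Kx\rank T,
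\]
contrary to $x<y$.
\end{proof}

Call $(x,y)$ a \emph{link} if $0\le x<y\le1$ and $Ky(1-x)=1$. By~\eqref{eq:recursion}, the pairs $(\beta_j,\beta_{j+1})$ and $(1-\beta_{j+1},1-\beta_j)$ are links.

\begin{corollary}[At most two layers]\label{cor:layers}
A regular configuration of fraction $\beta$ is either balanced or has exactly two layers. In the second case, their fractions form a link $(x,y)$ with $x<\beta<y$ and $x,y\in\cF_q$.
\end{corollary}
\begin{proof}
Suppose that it is not balanced, so that $s\ge2$. Let $y>x$ be the fractions of the first two layers. The fraction $\bar x$ of $\cE/\cE_1$ is a weighted average of the fractions of layers $2,\ldots,s$. Thus $\bar x\le x$, with equality only if $s=2$. Lemma~\ref{lem:maps} and~\eqref{eq:regular} at $\cE_1$ give
\[
1\le Ky(1-x)\le Ky(1-\bar x)\le1.
\]
Hence $s=2$ and $(x,y)$ is a link. Finally, $\beta$ is an average of $x$ and $y$ with positive weights.
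\end{proof}

\subsection{The generic polygon}
It remains to decide which link occurs. This is done by walking inward from the known elements $0$ and $1$ of $\cF_q$.

\begin{example}[Three users]
Let $K=3$. Since $0\in\cF_q$, Lemma~\ref{lem:maps} excludes every fraction strictly between $0$ and $1/3$. A link with $x<1/3<y$ has $x>0$, so by Corollary~\ref{cor:layers} a regular configuration of fraction $1/3$ is balanced. Hence $1/3\in\cF_q$ for large $q$. Repeating the argument reaches $1/2$ and then $2/3$.
\end{example}

\begin{lemma}[Generic polygon]\label{lem:polygon}
Let $\beta=\nu/\kappa$. With probability $1-O(1/q)$, the polygon of $(\Fq^\kappa;\cA_1,\ldots,\cA_K)$ is
\[
P(t)=\begin{cases}
K\beta t,&K\beta(1-\beta)\ge1,\\
\min\{K\beta_+t,\;K\nu-K\beta_-(\kappa-t)\},&\beta_-\le\beta\le\beta_+,
\end{cases}
\]
where $(\beta_-,\beta_+)$ is any of the pairs of Section~\ref{sec:main}.
\end{lemma}
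\begin{proof}
By Lemma~\ref{lem:subspaces}, we may assume that the configuration is regular, with fraction $\beta$. A link with $x<\beta<y$ gives $K\beta(1-\beta)<Ky(1-x)=1$. So in the first case the configuration is balanced, by Corollary~\ref{cor:layers}, and $P(t)=K\beta t$. For the second case we use the following claim.

\emph{Claim.} Let $(x,y)$ be a link with at least one end in $\cF_q$, and consider any regular configuration with fraction $b\in[x,y]$. Either it is balanced and $b\in\{x,y\}$, or $x<b<y$ and it has two layers, with fractions $y$ and $x$.

If $x<u<y$, both $Ku(1-x)$ and $Ky(1-u)$ are less than $1$, so $u\notin\cF_q$ by Lemma~\ref{lem:maps}. This proves the claim for a balanced configuration. Otherwise, Corollary~\ref{cor:layers} gives a link $(x',y')$ with $x'<b<y'$ and $x',y'\in\cF_q$. Neither $x'$ nor $y'$ lies strictly between $x$ and $y$, so $x'\le x$ and $y'\ge y$. Then $Ky'(1-x')=Ky(1-x)=1$ forces $(x',y')=(x,y)$, which proves the claim.

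\emph{Induction along the links.} By Lemma~\ref{lem:subspaces}, each rational number in $[0,1]$ is the fraction of a regular configuration for all large $q$. By the claim, if one end of a rational link is in $\cF_q$ for all large $q$, then so is the other. Starting from $0$ and $1$, we find that each fixed $\beta_j$ and $1-\beta_j$ is in $\cF_q$ for all large $q$.

The claim therefore applies to $(\beta_-,\beta_+)$. If $\beta_-<\beta<\beta_+$, the polygon runs from $(0,0)$ to $(\kappa,K\nu)$ with slopes $K\beta_+$ and $K\beta_-$, as stated. If $\beta\in\{\beta_-,\beta_+\}$, then $P(t)=K\beta t$, which equals the stated minimum on $[0,\kappa]$.
\end{proof}

\begin{remark}[Connections with quivers and sheaves]\label{rem:quivers}
The count in Lemma~\ref{lem:subspaces} is used in~\cite[App.~C.2]{Sun} for the range $K\beta(1-\beta)\ge1$, and it is a finite-field form of Schofield's incidence count~\cite{Schofield}. Lemma~\ref{lem:maps} combines the Euler-form bound on homomorphisms with the standard fact that a semistable object has no nonzero map to one of smaller slope; see~\cite{Reineke}. Orthogonality of the layers of a generic filtration, and its use in an induction, are familiar from sheaves on surfaces~\cite{DLP,CH}. Here, averaging over cyclic shifts reduces that method to one equation between two numbers.
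\end{remark}

\subsection{An entropy bound for the converse}
A second use of the greedy chain turns entropies into dimensions.

\begin{lemma}[A random subspace in place of a distribution]\label{lem:entropy}
Let $\bu^L$ be a random block of $L$ vectors in $\Fq^m$, jointly distributed with a finite random variable $S$. There is a random subspace $\cN\le\Fq^m$ such that
\[
\mathbb E\dim(\mathbf T\cN)\le\tfrac1LH(\mathbf T\bu^L\mid S)
\]
for every matrix $\mathbf T$ with $m$ columns, with equality when $\mathbf T$ is the identity.
\end{lemma}
\begin{proof}
For $\cV\le\Fq^m$, let $U_{\cV}$ be the block $\bu^L$ with each vector reduced modulo $\cV$. Put $h(\cV)=H(U_{\cV}\mid S)/L$ and $f(\cV)=h(0)-h(\cV)$. The pair $(U_{\cV},U_{\cW})$ carries the same information as $U_{\cV\cap\cW}$, and each member of the pair determines $U_{\cV+\cW}$. Hence $I(U_{\cV};U_{\cW}\mid U_{\cV+\cW},S)\ge0$ says that $f$ is supermodular.

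Apply Lemma~\ref{lem:chain} to $f$. For $\cV\le\cW$, each value of $U_{\cW}$ allows at most $q^{L\dim(\cW/\cV)}$ values of $U_{\cV}$, so all slopes lie in $[0,1]$. Put $\lambda_0=1$ and $\lambda_{s+1}=0$, and let $\cN=\cE_i$ with probability $\lambda_i-\lambda_{i+1}$, for $0\le i\le s$. Summation by parts turns~\eqref{eq:chain} into
\[
f(\cV)\le\mathbb E\dim(\cV\cap\cN).
\]
Equality holds for $\cV=\Fq^m$, that is, $h(0)=\mathbb E\dim\cN$. Taking $\cV=\ker\mathbf T$ gives
\[
\tfrac1LH(\mathbf T\bu^L\mid S)=h(0)-f(\cV)
\ge\mathbb E\bigl[\dim\cN-\dim(\cV\cap\cN)\bigr]=\mathbb E\dim(\mathbf T\cN).\qedhere
\]
\end{proof}

\begin{remark}[Connections with Brascamp--Lieb inequalities]\label{rem:entropy}
Lemma~\ref{lem:entropy} is a form of the discrete Brascamp--Lieb inequality~\cite{Christ}. Over $\Fq$, that inequality is proved by induction on critical subspaces in~\cite[Sec.~6]{BCDZ}, and by adding independent copies of an extremal distribution in~\cite[Sec.~6.3]{Sun}.
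\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In Sections~\ref{sec:ach} and~\ref{sec:conv}, fix any admissible $\mathbf A$. Let $\cE_i$, $\lambda_i$, and $P$ be the chain, slopes, and polygon of its load $\omega$, and put
\[
C_{\mathbf A}=K\nu-P(\kappa-\nu).
\]

\subsection{Achievability}\label{sec:ach}
Fix $0<\epsilon<1/\kappa$. We show that $C_q\le C_{\mathbf A}+2K\nu\epsilon$ with probability tending to one over $\mathbf B$, uniformly in $\mathbf A$.

If $\kappa=\nu$, then $C_{\mathbf A}=K\nu$. The users send everything, which suffices when $\mathbf B$ is invertible. Otherwise, choose $i$ with $\dim\cE_{i-1}<\kappa-\nu\le\dim\cE_i$, and write
\[
d=\dim(\cE_i/\cE_{i-1}),\qquad\kappa-\nu=\dim\cE_{i-1}+\alpha d,\qquad1/\kappa\le\alpha\le1.
\]

\emph{Messages.} User $k$ takes a basis of $\cA_k\cap\cE_{i-1}$, extends it to $\cA_k\cap\cE_i$, and extends it again to $\cA_k$. Call the three groups of basis vectors inner, middle, and outer. Over all users, there are $\lambda_id$ middle vectors and $K\nu-\omega(\cE_i)$ outer vectors. Identify $\cE_i/\cE_{i-1}$ with $\Fq^d$, and let the columns of $\mathbf M$ be the images of all the middle vectors. Lemma~\ref{lem:bins}, with $m=K\nu\kappa$ and with $\alpha-\epsilon$ in place of $\alpha$, gives $\theta$ and $\cI_0$.

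User $k$ expands $\mathbf A_k\bz_k$ in its basis. It sends each outer coordinate in full, sends $\theta$ of each middle coordinate, and discards the inner coordinates.

\emph{Rate.} Since $P(\kappa-\nu)=\omega(\cE_i)-(1-\alpha)\lambda_id$ and $\lambda_id\le K\nu$,
\[
R_\Sigma\le K\nu-\omega(\cE_i)+(1-\alpha+2\epsilon)\lambda_id\le C_{\mathbf A}+2K\nu\epsilon.
\]

\emph{Decoding.} Let $\cI$ be the set of vectors of $\cE_i$ whose images in $\Fq^d$ lie in $\cI_0^d$. It does not depend on $\mathbf B$, and
\[
|\cI|\le q^{\dim\cE_{i-1}+(\alpha-\epsilon)d}\le q^{\kappa-\nu-\epsilon}.
\]
Suppose that two solutions $(\bz,\by)$ and $(\bz',\by')$ of~\eqref{eq:relations} give the same messages. Their outer coordinates agree, so $\mathbf A(\bz-\bz')\in\cE_i$. The image of this vector in $\Fq^d$ is $\mathbf M$ times the difference of the middle coordinates. By Lemma~\ref{lem:bins},
\[
\mathbf B(\by-\by')=\mathbf A(\bz-\bz')\in\cI.
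\]
For each nonzero $\Delta\by\in\Fq^\nu$, the random vector $\mathbf B\Delta\by$ is uniform on $\Fq^\kappa$. The probability that any of these vectors lies in $\cI$ is thus at most $q^{\nu-\kappa}|\cI|\le q^{-\epsilon}$. Outside this event, the messages determine $\by$ without error.

\subsection{Converse}\label{sec:conv}
We show that $C_q\ge C_{\mathbf A}$ for every $\mathbf B$. Let $t\mapsto\lambda t+\gamma$ extend a segment of $P$ whose domain contains $\kappa-\nu$. By~\eqref{eq:below} and concavity,
\begin{equation}\label{eq:tangent}
\omega(\cW)\le\lambda\dim\cW+\gamma\quad\text{for all }\cW,\qquad
\lambda(\kappa-\nu)+\gamma=P(\kappa-\nu).
\end{equation}
The images of the $\cA_k$ span the last layer $\Fq^\kappa/\cE_{s-1}$, so $\lambda\ge\lambda_s\ge1$.

Given a code, put $r=\frac1L\sum_kH(X_k)\le R_\Sigma$ and $\delta=\frac1LH(\by^L\mid X_{[K]})$. Apply Lemma~\ref{lem:entropy} to $\bz^L$ with $S=(X_{[K]},\by^L)$. This gives a random subspace $\cN\le\Fq^{K\nu}$. Let $\cN_k\le\Fq^\nu$ be its projection to the coordinates of user $k$, and let $n=\sum_k\dim\cN_k$. Since $H(\bz^L,\by^L)=\mu L$ and $X_k$ is a function of $\bz_k^L$,
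\begin{equation}\label{eq:messages}
\begin{aligned}
\mathbb E\dim\cN&=\tfrac1LH(\bz^L\mid S)\ge\mu-r-\delta,\\
\mathbb E\,n&\le\tfrac1L\textstyle\sum_kH(\bz_k^L\mid X_k)\le K\nu-r.
\end{aligned}
\end{equation}
Also, $S$ determines $\mathbf A\bz^L=\mathbf B\by^L$, so the lemma with $\mathbf T=\mathbf A$ shows that $\mathbf A\cN=0$ with probability one.

Let $\cW=\sum_k\mathbf A_k\cN_k$. The matrix $\mathbf A$ maps the $n$-dimensional space $\cN_1\times\cdots\times\cN_K$ onto $\cW$ and vanishes on its subspace $\cN$. Each $\mathbf A_k$ embeds $\cN_k$ in $\cW\cap\cA_k$. Hence
\begin{equation}\label{eq:kernel}
\dim\cW\le n-\dim\cN,\qquad n\le\omega(\cW).
\end{equation}
With~\eqref{eq:tangent}, these give $\lambda\dim\cN\le(\lambda-1)n+\gamma$. Take expectations and use~\eqref{eq:messages} and $\lambda\ge1$:
\[
\lambda(\mu-r-\delta)\le(\lambda-1)(K\nu-r)+\gamma.
\]
Since $K\nu-\mu=\kappa-\nu$, this rearranges to
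\[
r\ge K\nu-\lambda(\kappa-\nu)-\gamma-\lambda\delta=C_{\mathbf A}-\lambda\delta.
\]
Along a sequence of codes with vanishing error, $\delta\to0$ by Fano's inequality. Thus $C_q\ge C_{\mathbf A}$.

\subsection{Completing the proof}
With probability $1-O(1/q)$, the matrix $\mathbf A$ is admissible and its polygon is given by Lemma~\ref{lem:polygon}. Evaluate the polygon at $t=\kappa-\nu=(K-\tau)\nu$. In the two cases of the lemma,
\[
C_{\mathbf A}=K\beta\nu\qquad\text{and}\qquad
C_{\mathbf A}=\max\{K\beta_-\nu,\;K\nu-K\beta_+(K-\tau)\nu\},
\]
respectively. Sections~\ref{sec:ach} and~\ref{sec:conv} show that $C_q-C_{\mathbf A}\to0$ in probability, and none of the estimates depends on the characteristic. By Section~\ref{sec:equations}, $C_q$ has the same limit in the original model. This proves~\eqref{eq:compact} and hence Theorem~\ref{thm:main}.\hfill$\square$

\section{Discussion}
\emph{Arbitrary user channels.} The randomness of $\mathbf A$ is used only to obtain its ranks and its polygon. Formula~\eqref{eq:polygon-capacity} therefore holds, up to an error tending to zero in probability, for any admissible user channels with a uniform $\mathbf B$. The lower bound holds for every $\mathbf B$ over every finite field. The upper bound does need a condition on $\mathbf B$. In the four-line problem the formula gives $3/2$, whereas for fixed characteristic and a cross-ratio in the prime field, the capacity is bounded away from $3/2$~\cite{FourLine}.

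\emph{Layers and direct sums.} Sun proves the additional structural fact that a generic configuration with two layers is their direct sum. We neither prove nor use this fact. The code of Section~\ref{sec:ach} works modulo $\cE_{i-1}$, and the converse needs only a supporting line of $P$.

\end{document}
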